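# The Soul Conjecture for Alexandrov Spaces that are Smooth near the Soul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complete non-compact Alexandrov space of non-negative curvature. Suppose that $X$ is a Riemannian manifold in some neighborhood of a soul $S$, and that the restricted normal holonomy group of $S$ is compact. We prove that the Sharafutdinov retraction is a submetry, that Perel'man's flat strips exist through every point of $X$, and that $S$ is a point if the curvature is positive on some open set. There is no restriction on the dimension, on the codimension of $S$, or on the singularities of $X$ outside the neighborhood.

## 0. Introduction

This paper concerns Perel'man's rigidity theorem for souls on singular spaces, in arbitrary codimension.

We first recall the smooth theory. An open manifold $M$ of non-negative sectional curvature has a soul $S$ ([CG]), and there is a distance non-increasing retraction $\pi:M\to S$ ([Sh]). The Soul Conjecture of Cheeger and Gromoll was settled by the following result.

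**Theorem 0.1** ([Per1]). *A geodesic in $S$ and a geodesic normal to $S$ with the same initial point span a flat strip, and $\pi$ is a Riemannian submersion. Hence $S$ is a point if the sectional curvature is positive somewhere.*

A complete non-compact Alexandrov space $X$ of non-negative curvature also has a soul $S$, which is compact, convex and without boundary. It also has a Sharafutdinov retraction $\pi:X\to S$, which is distance non-increasing and is a deformation retraction ([Per2]). The following problem goes back to [Per1].

**Conjecture 0.2.**

(0.2.1) $\pi$ is a submetry, i.e. it maps each ball onto the ball of the same radius about the image of the center.

(0.2.2) If the curvature has a positive lower bound on a non-empty open set, then $S$ is a point.

Conjecture 0.2 has been verified in these cases:

(0.3.1) $S$ has dimension one or codimension one ([SY]).

(0.3.2) $S$ has codimension two and $X$ is topologically nice ([Li]).

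(0.3.3) $\dim X=4$ ([RW]).

(0.3.4) At a regular point of $S$, every normal direction is tangent to a ray ([LR]).

A proof of (0.2.2) was announced in the preprint [CDM]. The later papers [Li], [RW], [LR] treat it as open, and we do not use it.

In (0.3.2)–(0.3.4), the starting point is a family of flat strips over rays. In higher codimension the rays may fill only a small part of $X$. Perel'man's own argument does not need rays, but it needs normal geodesics to extend by a uniform amount, and it stops at the first singularity. Our main result carries the flat strips through arbitrary singularities.

**Theorem A.** *Let $X$ be a complete non-compact finite-dimensional Alexandrov space with $\operatorname{cur}\ge0$, and let $S$ be a soul. Assume that some neighborhood of $S$ is a smooth Riemannian manifold, and that the restricted normal holonomy group of $S$ is compact. Then the following hold.*

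(A1) *$\pi$ is a submetry, and*
$$|yq|^2=|yS|^2+|\pi(y)q|^2\qquad\text{for all } y\in X,\ q\in S.$$

(A2) *Let $\sigma$ be a minimal geodesic from $S$ to a point $y$, and let $\alpha:\mathbb R\to S$ be a unit speed geodesic with $\alpha(0)=\sigma(0)$. Then there is a locally distance preserving map $\mathbb R\times[0,|yS|]\to X$ which restricts to $\alpha$ on $\mathbb R\times\{0\}$ and to $\sigma$ on $\{0\}\times[0,|yS|]$.*

(A3) *If the curvature has a positive lower bound on a non-empty open subset of $X$, then $S$ is a point.*

The open set in (A3) may be far from $S$, and singular points may be dense around it. If $\partial X=\emptyset$, then (A1) and Theorem D of [LR] show moreover that $\pi$ is a fiber bundle map.

The holonomy assumption is automatic if $S$ has codimension at most $3$. It also holds if the restricted holonomy group is trivial, semisimple or irreducible ([KN]). It does not hold for all souls (cf. [Wi2]).

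We do not prove Conjecture 0.2 in full. Singular souls and non-compact holonomy groups are not covered. What we show is that, for a smooth soul with compact holonomy, no obstruction can arise away from $S$. Theorem B makes this precise and allows singularities along $S$.

Let $S$ be a closed connected Riemannian manifold with $\dim S\geq 1$. By a *holonomy bundle* we mean a principal $G$-bundle $P\to S$, $p\mapsto\bar p$, with $G$ a compact Lie group, together with a smooth connection whose holonomy group is $G$. For $u\in T_{\bar p}S$, let $p\cdot u$ be the endpoint of the horizontal lift at $p$ of the geodesic $\exp(tu)$, $0\le t\le1$. Let $u^+$ be the terminal velocity of this geodesic.

**Theorem B.** *Let $X$ be a complete finite-dimensional Alexandrov space with $\operatorname{cur}\ge0$. Let $S\subset X$ be an isometrically embedded closed Riemannian manifold, and let $\pi:X\to S$ be a distance non-increasing retraction. Put $r=|\cdot\, S|$. Assume that there is a holonomy bundle $P\to S$ with the following property.*

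(B) *Every $y$ sufficiently close to $S$ lies in the image of a continuous map $Z:P\times[0,r(y)]\to X$ such that $Z(p,0)=\bar p$, $r(Z(p,t))=t$ and*
$$|Z(p,t)Z(p\cdot u,t')|^2\le|u|^2+(t-t')^2 .$$

*Then (A1) and (A2) hold.*

Property (B) is Berger's comparison near $S$, and it does not involve $\pi$. It also holds if $X$ agrees near $S$ with a quotient $(P\times F)/G$, where $P$ carries a connection metric, $F$ is any Alexandrov space with an isometric $G$-action, and $S$ corresponds to a fixed point of $F$.

We now describe the proof. A *leaf of height $l$* is a continuous map $Y:P\to X$ such that
$$\pi(Y(p))=\bar p,\qquad r(Y(p))=l,\qquad |Y(p)Y(p\cdot u)|\le|u|\quad\text{for all }p,u.$$
In the Riemannian case, the images of leaves are dual leaves in the sense of [Wi1]. We must show that the leaves cover $X$.

As in [Li] and [RW], we push known leaves outward by a gradient flow and compose with $\pi$. Two obstacles appear in higher codimension. First, the flow $\Phi_s$ of $r$ is not distance non-increasing. Second, $P$ has larger dimension than $S$, so a degree argument cannot give rigidity.

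The next theorem replaces the degree argument by a linear estimate. A *field* is a map $V$ on $P$ with $V(p)\in T_{\bar p}S$, and we put
$$\delta V(p,u)=\langle V(p\cdot u),u^+\rangle-\langle V(p),u\rangle .$$
Let $\iota$ be the injectivity radius of $S$.

**Theorem 0.4.** *Given $0<\rho\le\iota/4$, there are $\eta_1,C>0$, depending only on $P$ and $\rho$, with the following property. Let $\eta\le\eta_1$ and $0\le\omega\le1$. Let $\Lambda:P\times[0,\eta]\to S$ be continuous, with $\Lambda(p,0)=\bar p$ and $|\Lambda(p,s)\bar p|\le\eta$. Assume that*
$$|\Lambda(p,s)\Lambda(p\cdot u,s')|^2\le|u|^2+(s-s')^2+\omega\qquad\text{whenever }|u|\le\rho .$$
*Then the fields $V_s(p)=\log_{\bar p}\Lambda(p,s)$ satisfy*
$$|V_s|^2\le C\omega,\qquad |\delta V_s(p,u)|\le C\omega\quad(|u|\le\rho).$$

The second theorem is the propagation step. Let $T_l=\{r\le l\}$.

**Theorem 0.5.** *Let $X,S,\pi$ be as in Theorem B, let $P\to S$ be a holonomy bundle, and let $l_0>0$. There is $\eta_0>0$ such that the following hold whenever $l\ge l_0$ and $T_l$ is covered by leaves.*

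(0.5.1) *Let $Y$ be a leaf of height $l$ and let $0\le s\le\eta_0$. If $r(\Phi_s(Y(p)))=l+s$ for one $p\in P$, then $\Phi_s\circ Y$ is a leaf.*

(0.5.2) *$T_{l+\eta_0}$ is covered by leaves.*

To prove Theorem 0.5, we flow through a layer of thickness $\eta$ above $T_l$. We measure by a number $\omega$ how far a Pythagorean inequality fails in this layer. Theorem 0.4 and the Toponogov comparison show that $r$ is concave in nearly horizontal directions, up to an error $C\omega$. Integrating along the flow gives $\omega\le C\eta\omega$, so $\omega=0$ for small $\eta$. No geodesic has to be extended, and no parallel transport in $X$ is used.

The paper is organized as follows. Section 1 collects the standard facts that we need. Section 2 proves Theorem 0.4. Section 3 describes $X$ on a region covered by leaves. Section 4 proves Theorem 0.5, and Section 5 proves Theorems B and A.

We use the following symbols.

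- $|yw|$: the distance between $y$ and $w$.
- $[yw]$: a minimal geodesic from $y$ to $w$.
- $T_yX$: the tangent cone at $y$.
- $\log_yw\in T_yX$: the vector of length $|yw|$ tangent to a chosen $[yw]$.
- $\Uparrow_y^A$: the directions of the minimal geodesics from $y$ to a closed set $A$.
- $a_+=\max\{a,0\}$.
- $C$: a positive constant, which may change from line to line.

## 1. Preliminaries

References for this section are [AKP], [BBI], [Pet] and [KN].

### a. Comparison and gradient flows

Let $X$ be a complete finite-dimensional Alexandrov space with $\operatorname{cur}\ge0$. We use the Toponogov comparison for hinges,
$$|ww'|\le|\log_yw-\log_yw'|, \tag{1.1}$$
where the right side denotes the distance in $T_yX$. We also use the first variation formula: for a closed set $A\not\ni y$,
$$d_y|\cdot A|(\xi)=\min_{n\in\Uparrow_y^A}\big(-\langle n,\xi\rangle\big). \tag{1.2}$$
By the splitting theorem, a line in $X$ or in $T_yX$ splits off isometrically.

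The function $r=|\cdot S|$ is locally semi-concave on $X\setminus S$. It has a continuous gradient flow $\Phi_s$, $s\ge0$. A gradient curve $y_\tau$ is $1$-Lipschitz and has right derivative $\nabla r$, and $r(y_\tau)$ has right derivative $|\nabla r|^2\le1$. A minimal geodesic from $S$ is a gradient curve. For two gradient curves and almost every $\tau$,
$$\frac{d}{d\tau}|y_\tau w_\tau|^2\le-2\,dr(\log_{y_\tau}w_\tau)-2\,dr(\log_{w_\tau}y_\tau). \tag{1.3}$$
If $w$ is held fixed, (1.3) holds without the last term.

### b. Holonomy bundles

Let $P\to S$ be a holonomy bundle, with group $G$ and Lie algebra $\mathfrak g$. We need three facts.

- The points that can be reached from a given $p$ by finitely many steps $p\mapsto p\cdot u$ are dense in $P$.
- The values of the curvature form $\Omega$ span $\mathfrak g$ (the Ambrose–Singer theorem).
- Give $P$ the measure $dp$ which is locally the product of volume and Haar measure. Then $(p,u)\mapsto(p\cdot u,u^+)$ preserves $dp\,du$ (Liouville's theorem).

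We call $t\mapsto(p\cdot tu,(tu)^+/t)$ the *orbit* of $(p,u)$. It is the lift to $P$ of an orbit of the geodesic flow.

Let $x\in S$, $|u|\le\iota/2$ and $x'=\exp_xu$. For small $A\in T_xS$ and $A'\in T_{x'}S$, Taylor's formula gives, uniformly,
$$|\exp_xA\ \exp_{x'}A'|^2=|u|^2-2\langle A,u\rangle+2\langle A',u^+\rangle+O(|A|^2+|A'|^2). \tag{1.4}$$

## 2. Almost Monotone Fields and Proof of Theorem 0.4

Fix $0<\rho\le\iota/4$. An *edge* is a pair $(p,u)$ with $|u|\le\rho$. The main result of this section turns a one-sided bound on $\delta V$ into a two-sided one. It can be viewed as a Korn inequality on $P$. The closest result known to us is the local boundedness of horizontally monotone maps on the Heisenberg group ([BCP]).

**Theorem 2.1.** *There is $K=K(P,\rho)$ such that, if a continuous field $V$ satisfies $\delta V\le\epsilon$ on all edges, then $|\delta V|\le K\epsilon$ on all edges.*

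*Proof of Theorem 0.4 by assuming Theorem 2.1.* Let $f=\sup_{p,s}|V_s(p)|\le\eta$, and let $\zeta=\omega+f^2$. By (1.4), the hypothesis gives
$$\langle V_{s'}(p\cdot u),u^+\rangle-\langle V_s(p),u\rangle\le\tfrac12(s-s')^2+C\zeta. \tag{2.1}$$
Taking $s=s'$ and applying Theorem 2.1, we get $|\delta V_s|\le C\zeta$. Inserting this into (2.1) gives
$$\langle V_{s'}(p)-V_s(p),u\rangle\le\tfrac12(s-s')^2+C\zeta\qquad\text{for all }|u|=\rho .$$
Hence $|V_{s'}-V_s|\le C((s-s')^2+\zeta)$.

Since $V_0=0$, dividing $[0,s]$ into $N$ equal parts gives $f\le C(\eta^2/N+N\zeta)$. We may assume $\zeta>0$, and we take $N=\lceil\eta/\sqrt\zeta\,\rceil$. Then
$$f\le C(\eta\sqrt\zeta+\zeta)\le C(\eta\sqrt\omega+\omega)+C\eta f .$$
For small $\eta_1$ the last term is absorbed, and $f^2\le C\omega$. Thus $\zeta\le C\omega$, which proves both estimates. $\square$

To prove Theorem 2.1, we express $V(p)$ as a smooth average of $V$ minus a *positive* combination of values of $\delta V$.

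**Lemma 2.2.** *For each $p\in P$ and each unit $F\in T_{\bar p}S$, there are a field $\Xi_{p,F}$ and a positive measure $\mu_{p,F}$ on the set of edges such that, for every bounded Borel field $V$,*
$$\langle V(p),F\rangle=\int_P\langle V,\Xi_{p,F}\rangle-\int\delta V\,d\mu_{p,F}. \tag{2.2}$$
*Moreover, the following hold.*

(2.2.1) *$\Xi_{p,F}(p')$ is continuous in $(p,F,p')$.*

(2.2.2) *The masses of the $\mu_{p,F}$ are uniformly bounded.*

(2.2.3) *The measure $\int\mu_{p,F}\,dp\,dF$ is absolutely continuous with respect to $dp\,du$.*

*Proof of Theorem 2.1 by assuming Lemma 2.2.* Let $\mathcal K$ be the space of continuous fields with $\delta V=0$ on all edges. It suffices to show that the distance from $V$ to $\mathcal K$ in the sup norm is at most $K\epsilon$.

Suppose not. After scaling and subtracting elements of $\mathcal K$, we obtain fields $V_j$ with
$$\operatorname{dist}(V_j,\mathcal K)=1,\qquad\|V_j\|_\infty\le2,\qquad\delta V_j\le\epsilon_j\to0 .$$
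By invariance of the measure, $\delta V_j$ has mean zero over the edges. Hence $\delta V_j\to0$ in $L^1$. Pass to a subsequence converging weak-$*$ in $L^\infty$ to a field $V$. Then $\delta V=0$ almost everywhere.

By (2.2) and (2.2.3), $\langle V(p),F\rangle=\int\langle V,\Xi_{p,F}\rangle$ for almost all $(p,F)$. The right side is continuous. So $V$ has a continuous representative, and it lies in $\mathcal K$.

Now apply (2.2) to $V_j-V$:
$$\langle(V_j-V)(p),F\rangle\ge\int_P\langle V_j-V,\Xi_{p,F}\rangle-C\epsilon_j .$$
The fields $\Xi_{p,F}$ form a compact subset of $L^1$, so the right side tends to $0$ uniformly in $(p,F)$. Using both $F$ and $-F$, we get $\|V_j-V\|_\infty\to0$. This contradicts $\operatorname{dist}(V_j,\mathcal K)=1$. $\square$

The proof of Lemma 2.2 requires some terminology. We say that vectors $u_1,\dots,u_N$ *surround* $F$ if $F$ is an interior point of the convex cone that they generate. Then $F=\sum c_iu_i$ with all $c_i>0$. The $c_i$ can be chosen to depend smoothly on $F$ and the $u_i$ near the given values.

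Let $F\in T_{\bar p}S$ be non-zero. A *tree at $(p,F)$* is a finite rooted tree of depth at least one, whose vertices are labeled by points of $P$, with root $p$. We require that the children of each non-terminal vertex $q$ have the form $q\cdot u_i$ with $0<|u_i|<\rho$, and that the $u_i$ surround the *incoming vector* at $q$. The incoming vector is $F$ at the root, and it is $u^+$ at a child $q'\cdot u$.

A *branch* $\beta$ is a path from the root to a terminal vertex. It is the horizontal lift of a broken geodesic in $S$. Moving the break points while fixing the two ends in $S$ moves the terminal vertex in its fiber. The derivatives of these motions form a subspace $\mathfrak r(\beta)\subset\mathfrak g$. Since parallel transport commutes with $G$,
$$\mathfrak r(\beta_1\beta_2)\supset\mathfrak r(\beta_1)+\mathfrak r(\beta_2). \tag{2.3}$$

**Lemma 2.3.** *Let $\mathfrak a\subsetneq\mathfrak g$ be a linear subspace. At every $(p,F)$ there is a tree each of whose branches satisfies $\mathfrak r(\beta)\not\subset\mathfrak a$.*

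*Proof.* Let $\mathcal A$ be the set of $(p,F)$ that admit such a tree. It is open, and invariant under positive scaling of $F$. It has the following properties.

(2.3.1) If $u_1,\dots,u_N$ surround $F$, $0<|u_i|<\rho$, and all $(p\cdot u_i,u_i^+)\in\mathcal A$, then $(p,F)\in\mathcal A$.

(2.3.2) If the forward orbit of $(p,F)$ meets $\mathcal A$, then $(p,F)\in\mathcal A$.

(2.3.3) If $F_1,\dots,F_N$ surround $F$ and all $(p,F_i)\in\mathcal A$, then $(p,F)\in\mathcal A$.

Here (2.3.1) follows from (2.3). For (2.3.2), divide the orbit into short steps $u$ and work backward, applying (2.3.1) to vectors close to $u$ that surround $u$. For (2.3.3), identify the roots of the given trees.

Let $\mathcal B$ be the set of $(p,u)$ with $|u|=1$ such that the full orbits of both $(p,u)$ and $(p,-u)$ meet $\mathcal A$. This set is open, and it is invariant under the flow and under $u\mapsto-u$. Let $U\subset P$ be its projection, an open set.

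*Claim 1: $U\ne\emptyset$.* By the Ambrose–Singer theorem, there are $p$ and orthonormal $u,e\in T_{\bar p}S$ with $\Omega_p(u,e)\notin\mathfrak a$. Consider the path $p\cdot(-\epsilon u),\ p,\ p\cdot\epsilon u$. Moving its middle point in the direction $e$ moves the endpoint with velocity $\pm\epsilon\,\Omega_p(u,e)+O(\epsilon^2)$. For small $\epsilon$ this is not in $\mathfrak a$, and the same holds for all nearby paths. A sufficiently narrow tree of depth two around this path shows that the orbit of $(p,u)$ meets $\mathcal A$. The same argument applies to $-u$.

*Claim 2: if $p\in U$, then $(p,F)\in\mathcal A$ for all $F\ne0$.* Call $x\in S$ typical if almost every unit vector at $x$ is forward recurrent under the geodesic flow. By Poincaré's recurrence theorem, almost every $x$ is typical.

If $(\bar p,u)$ is recurrent, then so is $(p,u)$ (cf. [Fu]). Indeed, the set of $g\in G$ for which $(pg,u)$ is a forward limit point of the orbit of $(p,u)$ is a non-empty closed subsemigroup of the compact group $G$, so it contains the identity. If the full orbit of a recurrent point meets the open set $\mathcal A$, then so does its forward orbit.

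Suppose first that $p\in U$ and that $\bar p$ is typical. By the above and (2.3.2), there is a basis $\{u_i\}$ of $T_{\bar p}S$ with all $(p,\pm u_i)\in\mathcal A$. So the claim holds at $p$ by (2.3.3).

For general $p\in U$, the point $p\cdot u$ lies in $U$ and has a typical base point for almost every small $u$. Finitely many such $u$ surround any given $F$, and (2.3.1) proves Claim 2.

By Claim 2, $p\in U$ implies $(p,u)\in\mathcal B$ for every unit vector $u$. Hence $U$ is invariant under all steps $p\mapsto p\cdot u$. From any point of $P$ one can reach the open set $U$ by such steps, and steps are reversible. So $U=P$, and Claim 2 finishes the proof. $\square$

*Proof of Lemma 2.2.* Fix $(p_0,F_0)$ and start with any tree at this point. At the end of each branch $\beta$ with $\mathfrak r(\beta)\ne\mathfrak g$, attach a tree given by Lemma 2.3 with $\mathfrak a=\mathfrak r(\beta)$. By (2.3), after at most $\dim G$ rounds every branch has $\mathfrak r(\beta)=\mathfrak g$. The terminal vertex of each branch is then a submersive function, with values in $P$, of the positions in $S$ of the non-root vertices of that branch.

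Let $(p,F)$ be close to $(p_0,F_0)$. Move the base points of all non-root vertices independently, according to smooth probability densities with small supports. Each configuration is a tree at $(p,F)$. Its edges $e=(q_e,u_e)$ carry positive weights $c_e$, depending smoothly on all the data, such that
$$F=\sum_{e\text{ at the root}}c_eu_e,\qquad c_eu_e^+=\sum_{e'\text{ following }e}c_{e'}u_{e'}\quad(e\text{ not terminal}).$$
Telescoping gives
$$\langle V(p),F\rangle=\sum_{e\text{ terminal}}c_e\langle V(q_e\cdot u_e),u_e^+\rangle-\sum_ec_e\,\delta V(e).$$

Average this over the configurations. A submersion pushes a smooth compactly supported density forward to a smooth density. Therefore the first sum becomes $\int\langle V,\Xi_{p,F}\rangle$ with $\Xi$ as in (2.2.1). The second sum defines $\mu_{p,F}$, and (2.2.2) is clear.

Now let $p$ be distributed by $dp$. For each edge, the two base points have an absolutely continuous joint law. Given all base points, $q_e$ is a $G$-equivariant function of $p$, so its fiber coordinate has an absolutely continuous law too. This proves (2.2.3).

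A finite partition of unity on the compact space of pairs $(p,F)$ completes the proof. $\square$

## 3. Structures of $X$ on a Region Covered by Leaves

In Sections 3 and 4, $X,S,\pi,P$ are as in Theorem 0.5, $k=\dim S$, and $T_l$ is covered by leaves. Put $r_l=\min\{r,l\}$.

Let $Y$ be a leaf. Since $\pi$ is distance non-increasing, the curve $t\mapsto Y(p\cdot tu)$ is a geodesic of speed $|u|$. It is minimal wherever $\exp(tu)$ is minimal.

**Lemma 3.1.** *Let $y=Y(p)\in T_l$.*

(3.1.1) *There is a splitting $T_yX=T_{\bar p}S\times N$ in which $(u,0)$ is the initial velocity of $t\mapsto Y(p\cdot tu)$.*

(3.1.2) *If a geodesic $\gamma$ starts at $y$ with velocity $(v,c)$, then $\pi\circ\gamma$ has initial velocity $v$, and $|r(\gamma(t))-r(y)|\le t|c|$ for small $t$.*

*Moreover, the following hold.*

(3.1.3) *For all $y,w\in X$,*
$$|yw|^2\ge|\pi(y)\pi(w)|^2+(r_l(y)-r_l(w))^2 .$$

(3.1.4) *For $y\in T_l$, the point $\pi(y)$ is the unique point of $S$ nearest to $y$, and $|yq|^2=r(y)^2+|\pi(y)q|^2$ for all $q\in S$.*

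(3.1.5) *$\pi$ is constant along a gradient curve of $r$ as long as the curve stays in $T_l$.*

*Proof.* For a unit vector $u$, let $e_u$ be the direction of $t\mapsto Y(p\cdot tu)$. Since $\pi$ is distance non-increasing, $\angle(e_u,e_{u'})\ge\angle(u,u')$. The directions $e_u$ and $e_{-u}$ are opposite, so applying this also to $-u$ gives equality. The splitting theorem now gives (3.1.1).

For $|u|=\iota/4$, (1.1) gives
$$|\pi(\gamma(t))\exp_{\bar p}u|^2\le|\gamma(t)Y(p\cdot u)|^2\le|u|^2-2t\langle v,u\rangle+O(t^2).$$
By (1.4), $\langle\log_{\bar p}\pi(\gamma(t))-tv,u\rangle\ge-O(t^2)$ for all such $u$. Hence $\log_{\bar p}\pi(\gamma(t))=tv+O(t^2)$. Also $|\gamma(t)Y(p\cdot tv)|\le t|c|$ by (1.1), and $r$ is constant on the leaf. This proves (3.1.2).

Along any geodesic $\gamma$, we have $|(\pi\circ\gamma)'|^2+|(r_l\circ\gamma)'|^2\le|\gamma'|^2$ almost everywhere. This follows from (3.1.2) at points of $T_l$, and it is obvious elsewhere. So $(\pi,r_l):X\to S\times\mathbb R$ is distance non-increasing, which is (3.1.3).

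For $y\in T_l$ and $q\in S$, (3.1.3) gives $|yq|^2\ge r(y)^2+|\pi(y)q|^2$. So $\pi(y)$ is the unique nearest point. Geodesics of $S$ extend in both directions, so $[\pi(y)y]$ is perpendicular to $S$. Then (1.1) gives the reverse inequality, proving (3.1.4).

By (3.1.4), $\pi$ is constant along a minimal geodesic from $y$ to $S$. By (3.1.2), every $n\in\Uparrow_y^S$ therefore lies in $N$. By (1.2), $dr(v,c)$ does not depend on $v$, so $\nabla r\in N$. Approximating $\nabla r$ by geodesic directions and using (3.1.2), we see that the $\pi$-image of a gradient curve has zero right derivative. This image is Lipschitz, so it is constant. $\square$

The next lemma bounds the convexity of $r$ at points of $T_l$. The error term does not involve the horizontal component $v$.

**Lemma 3.2.** *Let $m\in T_l\setminus S$ and $n\in\Uparrow_m^S$. Let $|mw|\le\min\{r(m),\iota\}/2$. Write*
$$\log_mw=(v,c),\qquad a=-\langle c,n\rangle,\qquad\theta^2=|c|^2-a^2 .$$
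*Then*
$$r(w)\le r(m)+a+\frac{\theta^2}{r(m)} .$$

*Proof.* Let $q=\exp_{\pi(m)}v$. By (3.1.4), the point at distance $t$ from $m$ in the direction $n$ has squared distance $(r(m)-t)^2+|v|^2$ from $q$. By (1.2), there is a geodesic $[mq]$ with $\langle\log_mq,n\rangle=r(m)$.

Equality holds in (3.1.3) for the pair $m,q$. So $(\pi,r_l)$ maps $[mq]$ to a minimal geodesic of $S\times\mathbb R$. By (3.1.2), $\log_mq=(v,c')$ for some $c'$, and then $|c'|=r(m)$. Together with $\langle c',n\rangle=r(m)$, this gives $c'=r(m)n$. Now (1.1) yields
$$r(w)^2\le|qw|^2\le|c-r(m)n|^2=(r(m)+a)^2+\theta^2 .$$
Since $r(m)+a\ge r(m)/2$, the lemma follows. $\square$

## 4. Proof of Theorem 0.5

Put
$$R=\tfrac1{16}\min\{l_0,\iota\},\qquad\rho=R/2,$$
and let $\eta\le R/6$ be a small number to be chosen. In this section, $C$ and the constants in $O(\cdot)$ depend only on $P$ and $l_0$. In particular, they do not depend on $l$ or $\eta$.

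### 4.1. The Pythagorean defect

Let $h=\min\{r-l,\eta\}$, and let
$$\mathcal D=\{(y,s)\ :\ y\in X\setminus S,\ \ 0\le s\le\eta,\ \ h(y)+s\le\eta\}.$$
One should think of $s$ as the time for which $y$ is still to flow. Put $\Lambda(y,s)=\pi(\Phi_s(y))$.

For $(y,s),(w,s')\in\mathcal D$, write
$$\Delta s=s'-s,\qquad\Delta h=h(w)-h(y),\qquad d=|\Lambda(y,s)\Lambda(w,s')|,$$
and define
$$E\big((y,s),(w,s')\big)=|yw|^2-d^2+2\,\Delta s\,\Delta h+(\Delta s)^2 .$$
This expression is symmetric in the two points. Let
$$\omega=\sup\{-E\ :\ |yw|\le R\}\ge0 .$$
Since $d\le|yw|+2\eta$, we have $\omega\le6\eta R+4\eta^2$. So $\omega\le1$ for small $\eta$. Our goal is to prove that $\omega=0$.

**Lemma 4.1.** *For small $\eta$, the following hold.*

(4.1.1) *If $r(y),r(w)\le l-\eta$, then $E\ge0$.*

(4.1.2) *If $|yw|\le2R$ and $r(y)\ge3l/4$, then $E\ge-4\omega$.*

(4.1.3) *Let $Y$ be a leaf of height in $(0,l]$, and let $V_s(p)=\log_{\bar p}\Lambda(Y(p),s)$. Then $|V_s|^2\le C\omega$, and $|\delta V_s(p,u)|\le C\omega$ for $|u|\le\rho$.*

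*Proof.* In (4.1.1) both gradient curves stay in $T_l$, so $d=|\pi(y)\pi(w)|$ by (3.1.5). Since
$$E=|yw|^2-d^2-(\Delta h)^2+(\Delta h+\Delta s)^2,$$
the claim follows from (3.1.3).

For (4.1.2), let $z$ be the midpoint of $[yw]$. Let $s_0$ and $h_0$ be the means of $s,s'$ and of $h(y),h(w)$. Put $s_z=\min\{s_0,\eta-h(z)\}$, so that $(z,s_z)\in\mathcal D$. Let $\lambda=s_z-s_0$ and $\lambda'=h(z)-h_0$. Since $s_0+h_0\le\eta$, either $\lambda=0$ or $-\lambda'\le\lambda<0$. In both cases $8\lambda\lambda'+4\lambda^2\le0$.

Let $E_1,E_2$ be the values of $E$ on the two halves. Expanding, and using the triangle inequality for $d$, we get
$$2(E_1+E_2)\le E+8\lambda\lambda'+4\lambda^2\le E .$$
Since $E_1,E_2\ge-\omega$, this proves (4.1.2).

For (4.1.3), apply $E\ge-\omega$ to $(Y(p),s)$ and $(Y(p\cdot u),s')$. Here $\Delta h=0$, and we obtain the hypothesis of Theorem 0.4. $\square$

### 4.2. Concavity of $r$ up to the defect

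The key estimate is the following tangent line inequality.

**Lemma 4.2.** *Let $(y,s),(w,s')\in\mathcal D$ satisfy $r(y)\ge3l/4$, $h(y)<\eta$ and $|yw|\le R+2\eta$. Then, for every $[yw]$ and every $n\in\Uparrow_y^S$,*
$$h(w)-h(y)\le-\langle n,\log_yw\rangle+C(E_++\omega).$$

*Proof.* Put $b=-\langle n,\log_yw\rangle$ and $\Pi=\Delta h-b$. We may assume that $\Pi>0$.

*Step 1: passing to the foot point in $T_l$.* Let $\sigma$ be the minimal geodesic from $y$ to $S$ with direction $n$. Let $m$ be its first point in $T_l$, and let $t=|my|=h(y)_+$. Then $(m,s+t)\in\mathcal D$. Since $\sigma$, run backward, is a gradient curve, $\Lambda(m,s+t)=\Lambda(y,s)$.

Write $m=Y(p)$ for a leaf $Y$. Define $v,c,a,\theta$ as in Lemma 3.2, using the direction of $\sigma$ at $m$. If $t=0$, use the given geodesic $[yw]$, so that $a=b$. If $t>0$, then (1.1) at $y$ and at $m$ gives
$$|mw|^2\le|yw|^2+t^2+2tb,\qquad|yw|^2\le|mw|^2+t^2-2ta. \tag{4.1}$$
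In either case $a\le b+t$.

Let $H=h(w)-h(m)=t+b+\Pi$. By Lemma 3.2,
$$0<\Pi\le H-a\le\frac{\theta^2}{r(m)}. \tag{4.2}$$
It remains to prove that $\theta^2\le C(E_++\omega)$.

Let $E_m=E((m,s+t),(w,s'))$. By the definition of $E$ and (4.1),
$$E_m=E+|mw|^2-|yw|^2-2t\,\Delta h-t^2\le E-2t\Pi\le E. \tag{4.3}$$
Put $\beta=s'-s-t$, so that $|\beta|\le\eta$. Since $|mw|^2=|v|^2+a^2+\theta^2$,
$$E_m=|v|^2+\theta^2+(a+\beta)^2+2\beta(H-a)-d^2 .$$
By (4.2), $2\beta(H-a)\ge-2\eta\theta^2/r(m)\ge-\theta^2/2$. Hence
$$\tfrac12\theta^2\le E+d^2-|v|^2. \tag{4.4}$$

*Step 2: moving the foot point backward along its leaf.* Let $z=\Lambda(w,s')$ and $L=|\bar pz|$. Then $L\le|mw|+\eta\le2R$. Choose $u\in T_{\bar p}S$ of length $\rho$ pointing directly away from $z$. Any $u$ of length $\rho$ will do if $L=0$. Put
$$m'=Y(p\cdot u),\qquad d'=|\Lambda(m',s+t)\,z| .$$

Let $V=V_{s+t}$ be the field in (4.1.3), and let $\kappa=\langle V(p),u\rangle/\rho$. By (4.1.3), $\kappa^2\le C\omega$ and $\langle V(p\cdot u),u^+\rangle/\rho=\kappa+O(\omega)$. By (1.4),
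$$d^2=L^2+2L\kappa+O(\omega),\qquad d'^2=(L+\rho)^2+2(L+\rho)\kappa+O(\omega).$$
With $L'=L+\kappa$, this reads
$$d^2=L'^2+O(\omega),\qquad d'^2-d^2=2\rho L'+\rho^2+O(\omega). \tag{4.5}$$

On the other hand, (1.1) at $m$ gives
$$|m'w|^2\le|v-u|^2+|c|^2\le|mw|^2+2\rho|v|+\rho^2 .$$
We have $h(m')=h(m)$ and $|m'w|\le R+3\eta+\rho\le2R$. So (4.1.2), (4.3) and (4.5) give
$$-4\omega\le E\big((m',s+t),(w,s')\big)\le E_m+2\rho|v|+\rho^2+d^2-d'^2\le E+2\rho(|v|-L')+C\omega .$$
Thus $L'-|v|\le C(E_++\omega)$.

If $L'>|v|$, then
$$L'^2-|v|^2\le2L'(L'-|v|)\le C(E_++\omega).$$
If $L'\le|v|$, then $L'\ge-|\kappa|$ gives $L'^2-|v|^2\le\kappa^2\le C\omega$. In both cases, (4.4) and (4.5) give $\theta^2\le C(E_++\omega)$. $\square$

### 4.3. Vanishing of the defect

**Lemma 4.3.** *If $\eta$ is small, depending only on $P$ and $l_0$, then $\omega=0$.*

*Proof.* Take a pair in $\mathcal D$ with $|yw|\le R$ and $E<0$. By (4.1.1), one of the points has $r>l-\eta$. Hence both have $r\ge3l/4$.

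We may assume that $s\ge s'$. Let $y$ flow alone for time $s-s'$, and then let both points flow for time $s'$. As a point flows, we reduce its remaining time accordingly. The pair stays in $\mathcal D$, and the points stay within distance $R+2\eta$. The number $d$ does not change. Each moving point has $h<\eta$ until its time runs out.

Let $E(\tau)$, $0\le\tau\le s$, be the value of $E$ at time $\tau$. It is a Lipschitz function.

In the first phase, (1.2), (1.3) and Lemma 4.2 give
$$\frac d{d\tau}|yw|^2\le-2\Delta h+C(E_++\omega).$$
Since $\Delta s\le0$,
$$\frac d{d\tau}\big(2\Delta s\,\Delta h+(\Delta s)^2\big)=2\Delta h+2\Delta s\,(1-|\nabla r|^2)\le2\Delta h .$$
In the second phase $\Delta s=0$. We apply Lemma 4.2 at both points, and the terms $\pm\Delta h$ cancel. In both phases, therefore,
$$E'(\tau)\le C\big(E(\tau)_++\omega\big)\quad\text{almost everywhere}. \tag{4.6}$$

At the end both remaining times are zero. So $E(s)\ge0$, because $\pi$ is distance non-increasing. Integrating (4.6) up to the first zero of $E$ gives $-E(0)\le C\eta\omega$. Taking the supremum over all pairs, we get
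$$\omega\le C\eta\,\omega .$$
Choose $\eta$ with $C\eta<1$. $\square$

*Proof of Theorem 0.5.* Fix $\eta$ as in Lemma 4.3, and put $\eta_0=\eta/2$. Let $Y$ be a leaf of height $l$, and let $Y_s=\Phi_s\circ Y$ for $s\le\eta_0$. The map $Y_s$ is continuous. By (4.1.3) and $\omega=0$, we have $\pi(Y_s(p))=\bar p$.

For $|u|\le\rho$, the pair $(Y(p),s),(Y(p\cdot u),s)$ has $E=0$. By (4.6) and Gronwall's inequality, $E$ stays non-positive along the flow. Hence $|Y_s(p)Y_s(p\cdot u)|\le|u|$. By subdivision, this holds for all $u$.

It follows that, for $|u|=1$, the curve $\gamma(\tau)=Y_s(p\cdot\tau u)$, $\tau\in\mathbb R$, is a geodesic. It lies in $\{l\le r<l+\eta\}$. For small $\epsilon$, the pairs $(\gamma(\tau),0),(\gamma(\tau\pm\epsilon),0)$ have $E=0$. Apply Lemma 4.2 to both, with the same $n$, and add. The two directions at $\gamma(\tau)$ are opposite, so
$$r(\gamma(\tau+\epsilon))+r(\gamma(\tau-\epsilon))\le2r(\gamma(\tau)).$$
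Thus $r\circ\gamma$ is a bounded concave function on $\mathbb R$, and hence is constant.

So $r\circ Y_s$ is invariant under all steps $p\mapsto p\cdot u$. By density and continuity, it is constant on $P$. This proves (0.5.1).

Finally, let $l<r(y)\le l+\eta_0$. Let $m$ be the point with $r(m)=l$ on a minimal geodesic from $S$ to $y$, and let $Y$ be a leaf through $m$. Then $y=\Phi_s(m)$ with $s=r(y)-l$. So $y$ lies on the leaf $Y_s$, which proves (0.5.2). $\square$

## 5. Proofs of Theorems B and A

*Proof of Theorem B.* Choose $l_0>0$ so that (B) holds on $T_{l_0}$, and so that $l_0$ is at most the constant $\eta_1$ of Theorem 0.4 for $\rho=\iota/4$. For a map $Z$ as in (B), Theorem 0.4 applies to $\Lambda=\pi\circ Z$ with $\omega=0$. It gives $\pi(Z(p,t))=\bar p$. So each $Z(\cdot,t)$ is a leaf, and $T_{l_0}$ is covered by leaves.

The number $\eta_0$ in Theorem 0.5 does not depend on $l$. By induction, every $T_l$ is covered by leaves.

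The identity in (A1) is now (3.1.4). Let $y=Y(p)$ and $q\in S$, and choose $u$ with $\exp_{\bar p}u=q$ and $|u|=|\bar pq|$. Then $Y(p\cdot u)$ lies in $\pi^{-1}(q)$ and is within distance $|\pi(y)q|$ of $y$. Hence $\pi$ is a submetry.

For (A2), we may assume that $y\notin S$. Decreasing $l_0$, we may also assume that $l_0<r(y)$. Take $Z$ as in (B) with $Z(p,l_0)=\sigma(l_0)$. Since $\sigma$ continues beyond $l_0$, the minimal geodesic from $\sigma(l_0)$ to $S$ is unique. So $Z(p,t)=\sigma(t)$ for $t\le l_0$. Put
$$Y_t=Z(\cdot,t)\quad(t\le l_0),\qquad Y_t=\Phi_{t-l_0}\circ Y_{l_0}\quad(l_0\le t\le r(y)).$$
Then $Y_t(p)=\sigma(t)$. Repeated use of (0.5.1) shows that $Y_t$ is a leaf of height $t$.

For each $p'\in P$, the curve $t\mapsto Y_t(p')$ is $1$-Lipschitz and has $r=t$. So it is a minimal geodesic from $S$. As in the proof of Lemma 3.1, it is perpendicular to the leaves. For $|u|<\iota$, (1.1) and (3.1.3) now give
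$$|Y_{t'}(p')Y_t(p'\cdot u)|^2=|u|^2+(t-t')^2 .$$
Thus $(\tau,t)\mapsto Y_t(p\cdot\tau\alpha'(0))$ is the required flat strip. $\square$

*Proof of Theorem A.* We may assume that $\dim S\ge1$. Since $S$ is convex and has no boundary, it is a closed totally geodesic submanifold of its smooth neighborhood ([CG]).

We first reduce to a simply connected soul. The inclusion $S\subset X$ is a homotopy equivalence. So $\pi$ lifts to a distance non-increasing retraction $\tilde\pi:\tilde X\to\tilde S$ of the universal covers. By [CG], $\tilde S=\mathbb R^j\times S'$ with $S'$ compact and simply connected. Lines of $\tilde S$ are lines of $\tilde X$, so $\tilde X=\mathbb R^j\times X'$ with $S'\subset X'$.

Let $a'$ be the $\mathbb R^j$-component of $\tilde\pi(a,y)$, and fix $x\in S'$. Then
$$|a'-b|^2\le|a-b|^2+|yx|^2\qquad\text{for all }b\in\mathbb R^j,$$
which forces $a'=a$. Since $\tilde\pi$ is distance non-increasing, its second component is then independent of $a$. So $\tilde\pi=\operatorname{id}\times\pi'$ for a distance non-increasing retraction $\pi':X'\to S'$.

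Properties (A1) and (A2) pass from $X'$ to the product $\tilde X$, and from $\tilde X$ to $X$. They are obvious for $\tilde X$ if $S'$ is a point. So it suffices to verify (B) for $S'\subset X'$ when $\dim S'\ge1$.

Let $P$ be the set of orthonormal normal frames of $S'$ obtained from a fixed frame by parallel transport. Its structure group is the restricted normal holonomy group of $S$, which is compact. So $P$ is a holonomy bundle. Regard $p\in P$ as an isometry from a Euclidean space onto the normal space at $\bar p$. For a unit vector $e$, put
$$Z(p,t)=\exp_{\bar p}\big(t\,p(e)\big).$$
For $t$ less than a uniform constant, $r(Z(p,t))=t$, and these maps cover a neighborhood of $S'$.

The variation field of $\tau\mapsto Z(p\cdot\tau u,t)$ is a Jacobi field of length $|u|$ and zero derivative at $t=0$. It is perpendicular to $\partial_tZ$. By Berger's comparison theorem (the second Rauch theorem, [CE]), its length is at most $|u|$ for $t$ less than a uniform constant. This gives the inequality in (B). Theorem B now yields (A1) and (A2).

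Finally, if $\dim S\ge1$, then by (A2) every non-empty open subset of $X$ contains an isometrically embedded Euclidean rectangle. This is impossible in an open set where the curvature has a positive lower bound, which proves (A3). $\square$

**Remark 5.1.** Smoothness of $X$ near $S$ is used only to make $S$ smooth and to verify (B). Compactness of $G$ is used only in Theorem 2.1. The factor $\eta$ in the inequality $\omega\le C\eta\omega$ is available because the flow starts at a positive distance from $S$. For this reason the argument does not produce the first layer of leaves when $X$ is arbitrarily singular along $S$.

## References

[AKP] S. Alexander, V. Kapovitch, A. Petrunin, *Alexandrov geometry: foundations*, Grad. Stud. Math. 236, AMS, 2024.

[BBI] D. Burago, Y. Burago, S. Ivanov, *A course in metric geometry*, Grad. Stud. Math. 33, AMS, 2001.

[BCP] Z. M. Balogh, A. Calogero, R. Pini, *On the local boundedness of maximal H-monotone operators*, arXiv:1605.02485.

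[CDM] J. Cao, B. Dai, J. Mei, *An extension of Perelman's soul theorem for singular spaces*, arXiv:0706.0565.

[CE] J. Cheeger, D. Ebin, *Comparison theorems in Riemannian geometry*, North-Holland, 1975.

[CG] J. Cheeger, D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972), 413–443.

[Fu] H. Furstenberg, *Recurrence in ergodic theory and combinatorial number theory*, Princeton Univ. Press, 1981.

[KN] S. Kobayashi, K. Nomizu, *Foundations of differential geometry, Vol. I*, Interscience, 1963.

[Li] X. Li, *Nonnegatively curved Alexandrov spaces with souls of codimension two*, Trans. Amer. Math. Soc. 367 (2015), 3901–3928.

[LR] X. Li, X. Rong, *Open Alexandrov spaces of nonnegative curvature*, arXiv:2311.15174.

[Per1] G. Perel'man, *Proof of the soul conjecture of Cheeger and Gromoll*, J. Differential Geom. 40 (1994), 209–212.

[Per2] G. Perel'man, *Alexandrov's spaces with curvatures bounded from below II*, preprint, 1991.

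[Pet] A. Petrunin, *Semiconcave functions in Alexandrov's geometry*, Surv. Differ. Geom. 11 (2007), 137–201.

[RW] X. Rong, Y. Wang, *The Soul Conjecture in Alexandrov Geometry in dimension 4*, arXiv:1802.04992.

[Sh] V. A. Sharafutdinov, *The Pogorelov–Klingenberg theorem for manifolds that are homeomorphic to $\mathbb R^n$*, Sibirsk. Mat. Zh. 18 (1977), 915–925.

[SY] T. Shioya, T. Yamaguchi, *Collapsing three-manifolds under a lower curvature bound*, J. Differential Geom. 56 (2000), 1–66.

[Wi1] B. Wilking, *A duality theorem for Riemannian foliations in nonnegative sectional curvature*, Geom. Funct. Anal. 17 (2007), 1297–1320.

[Wi2] B. Wilking, *Nonnegatively and positively curved manifolds*, arXiv:0707.3091.
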